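\documentclass[12pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\usepackage{fullpage}
\usepackage{amssymb}

\def\ldiv{\backslash}
\def\W{\mathcal{W}}
\def\V{\boldsymbol{V}}
\def\mlt#1{\mathrm{Mlt}(#1)}
\def\inn#1{\mathrm{Inn}(#1)}
\def\totmlt#1{\mathrm{TMlt}(#1)}
\def\totinn#1{\mathrm{TInn}(#1)}
\def\Ng#1{\mathrm{Ng}(\;#1\;)}
\def\Cg#1{\mathrm{Cg}(\;#1\;)}

\begin{document}

\title[The fundamental theorem of commutator theory for loops]{A short proof of the fundamental theorem\\ of commutator theory for loops}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Stanovsk\'y and Vojt\v{e}chovsk\'y proved that words which generate total inner mapping groups in a variety of loops also yield generators of the commutator of two congruences. We give a short, self-contained proof of their theorem. One of the two congruences is regarded as a loop in its own right. The proposed generators make a certain subloop of this loop normal, and the term condition then follows for all terms at once.

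The same proof applies to words that generate only the ordinary inner mapping groups, so it also gives Barnes's improvement of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

A loop can be studied through its permutation groups or through its terms and congruences. For the latter purpose, a \emph{loop} is an algebra $(Q,1,\cdot,\ldiv,/)$ in which
\begin{displaymath}
    1x=x1=x,\qquad x\ldiv(xy)=x(x\ldiv y)=y,\qquad (yx)/x=(y/x)x=y
\end{displaymath}
hold for all $x$, $y$. The two points of view meet in the classical fact that a subloop is a congruence block precisely when it is invariant under inner mappings \cite{B}.

The commutator of two congruences, developed by Smith \cite{S} and, more generally, by Freese and McKenzie \cite{FM}, can be defined by a condition on all terms. Stanovsk\'y and Vojt\v{e}chovsk\'y \cite[Theorem 2.1]{SV} translated it into the language of permutation groups. Their fundamental theorem says that it is enough to consider terms that come from generators of total inner mapping groups. They showed that ordinary inner mapping groups suffice under a finiteness condition \cite[Theorem 4.4]{SV}, and asked whether this is so in general \cite[Problem 4.3]{SV2}. Barnes \cite{Ba} gave a positive answer; see also \cite[Theorem 2.1]{DV}.

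The proof in \cite{SV} has four stages. Free loops are used to express any inner word uniformly in the given generators (Lemma 3.13). The term condition is reduced to so-called slim terms (Lemma 4.1). An induction carries the generating relations over to all inner words (Lemma 4.2). Finally, a second induction moves a factor from the bottom of a slim term to its root, by means of six families of auxiliary inner mappings.

We show that none of these stages is needed. A congruence $\beta$ of $Q$ is a subloop of $Q\times Q$, so it belongs to every variety that contains $Q$. The hypothesis of the theorem therefore applies to the loop $\beta$, and the theorem follows from the classical fact above, used once in that loop. We include the few lines that prove this fact, so the argument depends on no outside result.

Studying centrality through the diagonal pairs of the algebra $\beta$ is a standard idea. It goes back to \cite{S}, and it underlies the congruences $\Delta_{\alpha,\beta}$ of \cite[Chapter 4]{FM}. Bourn and Gran \cite{BG} expressed centrality as a normality condition in protomodular categories. What we point out is that in loops the generators of \cite{SV} are just what the inner mapping test for this normality requires. The closest work on loops after \cite{SV} is Barnes's thesis. We know it only from its abstract and from the account in \cite{DV}, so our comparison of proofs is with \cite{SV}, and we cannot exclude an overlap in method with \cite{Ba}.

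Section \ref{Sc:summary} contains the definitions and the statement. The proof occupies Sections \ref{Sc:Inn} and \ref{Sc:Proof}, and Section \ref{Sc:Subloops} draws consequences for normal subloops. For background on loops, the reader may consult \cite{B,P}.

\section{Summary of results}\label{Sc:summary}

We keep the notation of \cite{SV}. Subloops, congruences, terms and varieties always refer to the full signature $(1,\cdot,\ldiv,/)$. A bar denotes a tuple, and $\bar u\,\beta\,\bar v$ means that $u_i\,\beta\,v_i$ for every $i$.

\subsection*{Inner mappings}

Each element $x$ of a loop $Q$ determines three permutations
\begin{displaymath}
    L_x(y)=xy,\qquad R_x(y)=yx,\qquad M_x(y)=y\ldiv x,
\end{displaymath}
whose inverses send $y$ to $x\ldiv y$, $y/x$ and $x/y$, respectively. Put
\begin{displaymath}
    \mlt Q=\langle L_x,R_x;\;x\in Q\rangle,\qquad \totmlt Q=\langle L_x,R_x,M_x;\;x\in Q\rangle.
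\end{displaymath}
The stabilizers of $1$ in these two groups are the \emph{inner mapping group} $\inn Q$ and the \emph{total inner mapping group} $\totinn Q$. Clearly $\inn Q\le\totinn Q$.

A \emph{word} $W=W_{\bar x}$ is a formal product of letters $L_t^{\pm1}$, $R_t^{\pm1}$, $M_t^{\pm1}$, whose subscripts are terms in the variables $\bar x$. Substituting a tuple $\bar u$ over $Q$ for $\bar x$ gives a permutation $W_{\bar u}$ of $Q$, which we say is \emph{induced} by $W$. Both $W_{\bar x}(y)$ and $W_{\bar x}^{-1}(y)$ are terms in $y$, $\bar x$. Hence, for every congruence $\theta$ of $Q$ and all $a$, $b\in Q$,
\begin{equation}\label{Eq:Words}
    a\;\theta\;b\quad\text{iff}\quad W_{\bar u}(a)\;\theta\;W_{\bar u}(b).
\end{equation}

A set of words $\W$ \emph{generates inner mapping groups} in a variety $\V$ if, for each $Q\in\V$, the permutations of $Q$ induced by the words of $\W$ generate $\inn Q$. It \emph{generates total inner mapping groups} in $\V$ if the same holds with $\totinn Q$ in place of $\inn Q$. In both cases, all the induced permutations fix $1$.

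\subsection*{The commutator}

For congruences $\alpha$, $\beta$, $\delta$ of $Q$, the \emph{term condition} $C(\alpha,\beta;\delta)$ requires that
\begin{displaymath}
    t(a,\bar u)\;\delta\;t(a,\bar v)\quad\text{implies}\quad t(b,\bar u)\;\delta\;t(b,\bar v)
\end{displaymath}
whenever $t$ is a term, $a\,\alpha\,b$ and $\bar u\,\beta\,\bar v$. The congruences $\delta$ with this property are closed under intersections, and the least of them is the \emph{commutator} $[\alpha,\beta]$. Let $\mathrm{Cg}(X)$ denote the least congruence containing $X$.

\begin{theorem}[Fundamental Theorem]\label{Th:Fundamental}
Suppose that a set of words $\W$ generates either total inner mapping groups or inner mapping groups in a variety of loops $\V$. If $\alpha$ and $\beta$ are congruences of a loop $Q\in\V$, then
\begin{equation}\label{Eq:Main}
    [\alpha,\beta]=\Cg{(W_{\bar u}(a),W_{\bar v}(a));\;W\in\W,\,1\,\alpha\,a,\,\bar u\,\beta\,\bar v}.
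\end{equation}
\end{theorem}

The first alternative is \cite[Theorem 2.1]{SV}. The second contains both \cite[Theorem 4.4]{SV} and Barnes's theorem.

\subsection*{Normal subloops}

The block $N_\theta$ of a congruence $\theta$ that contains $1$ is a subloop, and the subloops of this form are called \emph{normal}. Since
\begin{equation}\label{Eq:Blocks}
    x\;\theta\;y\quad\text{iff}\quad x/y\in N_\theta,
\end{equation}
the assignment $\theta\mapsto N_\theta$ is an order isomorphism from congruences onto normal subloops. The \emph{commutator} of $A=N_\alpha$ and $B=N_\beta$ is $[A,B]_Q=N_{[\alpha,\beta]}$. Corollary \ref{Cr:Subloops} restates the theorem in these terms.

\section{Inner mappings and normality}\label{Sc:Inn}

The only tool we need is the following textbook test for normality; cf.\ \cite[Section I.7]{P}.

\begin{lemma}\label{Lm:Normal}
Let $N$ be a subloop of a loop $P$ such that $f(N)=N$ for every $f\in\inn P$. Write $p\equiv q$ if $p/q\in N$. Then $\equiv$ is a congruence of $P$.
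\end{lemma}

\begin{proof}
Let $g\in\mlt P$ and $p$, $q\in P$. The mapping $R_{g(q)}^{-1}gR_q$ fixes $1$, so it lies in $\inn P$, and it sends $p/q$ to $g(p)/g(q)$. Hence $p\equiv q$ iff $g(p)\equiv g(q)$. In particular, we may multiply both sides of $\equiv$ by a common factor, or cancel one, on the left or on the right.

The relation $\equiv$ is reflexive. If $p\equiv r$ and $q\equiv r$, then $p/r$ and $q/r$ lie in the subloop $N$, so $p/r\equiv q/r$, and multiplying by $r$ gives $p\equiv q$. Thus $\equiv$ is an equivalence.

Let $p\equiv p'$ and $q\equiv q'$. Then $pq\equiv p'q\equiv p'q'$. Moreover,
\begin{displaymath}
    p(p\ldiv q)=q\equiv q'=p'(p'\ldiv q')\equiv p(p'\ldiv q'),
\end{displaymath}
and canceling $p$ gives $p\ldiv q\equiv p'\ldiv q'$. The mirror argument gives $q/p\equiv q'/p'$.
\end{proof}

\section{Proof of the fundamental theorem}\label{Sc:Proof}

\subsection{The fundamental theorem in a variety}

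\begin{proof}[Proof of Theorem \ref{Th:Fundamental}]
Denote the right hand side of \eqref{Eq:Main} by $\delta$.

The inclusion $\delta\subseteq[\alpha,\beta]$ is obtained as in \cite{SV}. If $W\in\W$, $1\,\alpha\,a$ and $\bar u\,\beta\,\bar v$, then $W_{\bar u}(1)=1=W_{\bar v}(1)$, so the term condition for $W_{\bar x}(y)$ yields $W_{\bar u}(a)\,[\alpha,\beta]\,W_{\bar v}(a)$.

For the other inclusion we must verify $C(\alpha,\beta;\delta)$. Regard $\beta$ and $\delta$ as subloops of $Q\times Q$. Then $\beta\in\V$, and
\begin{displaymath}
    N=\{(a,b)\in\beta;\;1\,\alpha\,a\text{ and }a\,\delta\,b\}=\beta\cap(N_\alpha\times Q)\cap\delta
\end{displaymath}
is a subloop of $\beta$.

We claim that $N$ is invariant under $\inn\beta$. Operations in $\beta$ are computed coordinatewise, so the permutations of $\beta$ induced by a word $W\in\W$ have the form
\begin{displaymath}
    f(a,b)=(W_{\bar u}(a),W_{\bar v}(b)),\qquad\text{where }\bar u\,\beta\,\bar v.
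\end{displaymath}
Let $(a,b)\in\beta$. By \eqref{Eq:Words} and $W_{\bar u}(1)=1$, we have $1\,\alpha\,a$ iff $1\,\alpha\,W_{\bar u}(a)$. When these two conditions hold, $W_{\bar u}(a)\,\delta\,W_{\bar v}(a)$ by the definition of $\delta$. Together with \eqref{Eq:Words}, this gives
\begin{displaymath}
    a\;\delta\;b\quad\text{iff}\quad W_{\bar v}(a)\;\delta\;W_{\bar v}(b)\quad\text{iff}\quad W_{\bar u}(a)\;\delta\;W_{\bar v}(b).
\end{displaymath}
Thus $(a,b)\in N$ iff $f(a,b)\in N$, that is, $f(N)=N$. Since $\beta\in\V$, the permutations $f$ generate a group containing $\inn\beta$, and the claim follows. Let $\equiv$ be the congruence of the loop $\beta$ obtained from $N$ by Lemma \ref{Lm:Normal}.

Now let $t$ be any term, $a\,\alpha\,b$ and $\bar u\,\beta\,\bar v$. We have $(a,a)\equiv(b,b)$, because $(a/b,a/b)\in N$. Hence the two elements
\begin{align*}
    p&=t((a,a),(u_1,v_1),\dots,(u_n,v_n))=(t(a,\bar u),t(a,\bar v)),\\
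    q&=t((b,b),(u_1,v_1),\dots,(u_n,v_n))=(t(b,\bar u),t(b,\bar v))
\end{align*}
of $\beta$ satisfy $q\equiv p$, so $q/p\in N\subseteq\delta$. If $p\in\delta$, it follows that $q=(q/p)p\in\delta$. This is $C(\alpha,\beta;\delta)$.
\end{proof}

In groups, the normality of $N$ has a familiar meaning.

\begin{example}
Let $Q$ be a group, $A=N_\alpha$ and $B=N_\beta$, and form $N$ with the equality relation in place of $\delta$. Then $N=\{(a,a);\;a\in A\}$. The group $\beta$ is generated by the pairs $(x,x)$, which normalize $N$, and by the pairs $(b,1)$ with $b\in B$. Conjugation by $(b,1)$ sends $(a,a)$ to $(bab^{-1},a)$. So $N$ is normal in $\beta$ exactly when $A$ and $B$ commute elementwise.
\end{example}

\subsection{The fundamental theorem for a single congruence}

The variety $\V$ served only to guarantee that the induced permutations of $Q$ fix $1$, and that the induced permutations of $\beta$ generate at least $\inn\beta$. The proof therefore establishes the following statement, too.

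\begin{theorem}\label{Th:Local}
Let $\beta$ be a congruence of a loop $Q$, and let $\W$ be a set of words whose induced permutations of $Q$ fix $1$. If the permutations of the loop $\beta$ induced by $\W$ generate a group containing $\inn\beta$, then \eqref{Eq:Main} holds for every congruence $\alpha$ of $Q$.
\end{theorem}

\section{The commutator of normal subloops}\label{Sc:Subloops}

Let $\mathrm{Ng}(X)$ denote the least normal subloop containing $X$, and let $\bar u/\bar v\in B$ mean that $u_i/v_i\in B$ for every $i$.

\begin{corollary}\label{Cr:Subloops}
Let $\V$ and $\W$ be as in Theorem \ref{Th:Fundamental}. If $A$ and $B$ are normal subloops of $Q\in\V$, then
\begin{equation}\label{Eq:Subloops}
    [A,B]_Q=\Ng{W_{\bar u}(a)/W_{\bar v}(a);\;W\in\W,\,a\in A,\,\bar u/\bar v\in B}.
\end{equation}
\end{corollary}

\begin{proof}
Write $A=N_\alpha$ and $B=N_\beta$. By \eqref{Eq:Blocks}, a congruence $\theta$ contains the pairs listed in \eqref{Eq:Main} iff $N_\theta$ contains the quotients listed in \eqref{Eq:Subloops}. Hence the two formulas are equivalent.
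\end{proof}

This includes \cite[Theorem 2.2]{SV}. The inner mapping group of every loop is generated by the mappings
\begin{displaymath}
    L_{x,y}=L_{xy}^{-1}L_xL_y,\qquad R_{x,y}=R_{yx}^{-1}R_xR_y,\qquad T_x=R_x^{-1}L_x;
\end{displaymath}
see \cite[Chapter IV]{B}. So $\W=\{L_{x,y},R_{x,y},T_x\}$ can be used in \eqref{Eq:Main} and \eqref{Eq:Subloops} for all loops, finite or not. This is the description of the commutator due to Barnes.

We close with an application of Theorem \ref{Th:Local} in which the hypothesis is not equational. A \emph{Moufang loop} is a loop satisfying $x(y(xz))=((xy)x)z$. Gagola \cite[Theorem 1]{Ga} proved that if a Moufang loop $P$ is generated by the cubes of its elements, then $\inn P=\langle T_x;\;x\in P\rangle$; see also \cite[Proposition 2.4]{DV2}, where this result is used to study abelian congruences.

\begin{corollary}
Let $A$ and $B$ be normal subloops of a Moufang loop $Q$. If each of the loops $Q$ and $B$ is generated by the cubes of its own elements, then
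\begin{displaymath}
    [A,B]_Q=\Ng{T_u(a)/T_v(a);\;a\in A,\,u/v\in B}.
\end{displaymath}
\end{corollary}

\begin{proof}
Write $B=N_\beta$. Since $(u,v)=(u/v,1)(v,v)$, the Moufang loop $\beta$ is generated by its subloops $B\times\{1\}\cong B$ and $\{(x,x);\;x\in Q\}\cong Q$, and hence by cubes. By Gagola's theorem, Theorem \ref{Th:Local} applies with $\W=\{T_x\}$. This gives \eqref{Eq:Main}, which is equivalent to \eqref{Eq:Subloops}.
\end{proof}

\end{document}
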